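\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\gon}{\mathrm{gon}}

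\begin{document}

\title{Linear independence of points on Jacobians of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX^{pq}$ be the Shimura curve of discriminant $pq$, and suppose that its genus $g$ is at least $2$. We prove that any $cg/\log g$ distinct CM points of $\cX^{pq}$ are linearly independent in its Picard group, where $c>0$ is an absolute constant. No condition is imposed on their fields or conductors. The same holds for closed points over $\Q^{\ab}$ of total degree at most $cg/\log g$. In particular, no small set of such points can carry a torsion class, as the cusps of a modular curve do. These results are cases of an explicit theorem that applies to all modular curves and to all Shimura curves over totally real fields. As applications, we obtain a converse to the Manin--Drinfeld theorem and a non-vanishing theorem for derivatives of Rankin--Selberg $L$-functions.
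\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix two different primes $p$ and $q$. The modular curve $X_0(pq)$ has genus about $pq/12$, but only four cusps. By the Manin--Drinfeld theorem \cite{Dr73}, the differences of these four points are torsion in $J_0(pq)$, and they generate all of its rational torsion. The last assertion is a case of the generalized Ogg conjecture, proved by Mazur \cite{M77} in prime level and recently in all levels by Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ}.

Yoo \cite{Yoo15} studied the rational torsion on the Jacobian $J^{pq}$ of the Shimura curve $\cX^{pq}$ of discriminant $pq$. This curve has no cusps, so there is no evident candidate for a cuspidal group. One is led to ask whether some other small set of points, for instance a set of CM points, can take the place of the cusps. We show that this fails in a strong sense.

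\begin{thm}\label{thm:pq}
There is an absolute constant $c>0$ with the following property. Assume that $\cX^{pq}$ has genus $g\geq 2$. Let $E$ be a non-zero divisor on $\cX^{pq}$ whose support has at most $cg/\log g$ geometric points. Assume that one of the following holds:
\begin{itemize}
\item $E$ is rational over $\Q^{\ab}$;
\item $E$ is supported on CM points.
\end{itemize}
Then the class of $E$ has infinite order.
\end{thm}

The coefficients of $E$ are arbitrary. In the first case the individual points of $E$ need not be defined over $\Q^{\ab}$, and in the second case their fields and conductors are arbitrary. The bound cannot be raised to $4g-4$, as one sees from the quotient of two regular differentials.

Theorem \ref{thm:pq} is a special case of our main theorem. Below, a \emph{Shimura curve over $F$} is a geometrically connected quaternionic Shimura curve, of any level, over a totally real field $F$. Modular curves are included. Such a curve $X$ has a Hodge class $\xi\in\Pic(X)\otimes\Q$, of degree $\mu\geq 2g(X)-2$. A finite place $v$ of $F$ is \emph{good} if it divides neither the discriminant nor the level, and $N_v$ denotes its norm. (See \S\ref{sec:notation} for the definitions.)

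\begin{thm}\label{thm:main}
Let $X$ be a Shimura curve over $F$ and let $v$ be a good place. Let $K/F$ be a finite Galois extension, and let $n$ and $e$ be the norm and the absolute ramification index of a place of $K$ above $v$. Let $E$ be a non-zero divisor on $X$ which is rational over $K^{\ab}$ and whose support consists of $k$ geometric points, none of them a cusp. If
\begin{equation}\label{eq:main}
\mu\ \geq\ 30\,N_v\,enk\,\log_2(14\,enk),
\end{equation}
then the class of $E$ in $\Pic(X)\otimes\Q$ is not a rational multiple of $\xi$.
\end{thm}

In fact we prove that the $v$-adic abelian logarithms are independent (Theorem \ref{thm:local}). For a divisor supported on CM points one can take $n\leq N_v^2$, with $e$ bounded in terms of $[F:\Q]$. Hence on any Shimura curve, every set of $O(\mu/(N_v^3\log \mu))$ CM points is linearly independent, for a suitably small implied constant depending only on $[F:\Q]$.

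Our first application says that the cusps are singled out by the Manin--Drinfeld theorem.

\begin{cor}\label{cor:units}
Let $\Gamma$ be a congruence subgroup of level $N$ and of index $m$ in $\mathrm{PSL}_2(\Z)$. Let $f$ be a non-zero meromorphic modular form on $\Gamma$, of any weight, with Fourier coefficients in $\Q^{\ab}$. If $f$ has a zero or a pole in the upper half plane, then its zeros and poles there make up at least
$$
\frac{c\,m}{(\log 2N)^2\,\log 2m}
$$
distinct $\Gamma$-orbits, where $c>0$ is an absolute constant.
\end{cor}

The function $j$ shows that this is sharp up to the logarithmic factors. Our second application concerns $L$-functions.

\begin{cor}\label{cor:L}
Let $c$ and $g$ be as in Theorem \ref{thm:pq}. Let $K$ be an imaginary quadratic field in which $p$ and $q$ are inert, and let $G$ be a ring class group of $K$ of conductor prime to $pq$. Let $G_0\subseteq G$ be a subgroup of order at most $cg/\log g$. Then every character of $G_0$ extends to a character $\chi$ of $G$ such that
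$$
L'(f/K,\chi,1)\neq 0
$$
for some newform $f$ of weight $2$ on $\Gamma_0(pq)$. In particular, if $\#G\leq cg/\log g$, then such an $f$ exists for every character $\chi$ of $G$.
\end{cor}

It is natural to expect Theorem \ref{thm:pq} to hold for all divisors over $\C$. We do not prove this (see Remark \ref{rem:limit}). We can, however, drop the hypothesis on the field of definition if the points are counted with their multiplicities.

\begin{thm}\label{thm:complex}
Let $X$ be a Shimura curve over $F$, and let $v$ and $v'$ be good places with different residue characteristics. Let $E=\sum m_x\,x$ be a non-zero divisor on $X_{\C}$ with no cusp in its support. If
$$
\mu\ >\ 10\,N_v(N_v+1)(N_{v'}+1)\sum|m_x|,
$$
then the class of $E$ is not a rational multiple of $\xi$. In particular, there is an absolute constant $c>0$ such that no non-zero torsion point of $J^{pq}(\C)$ is a difference of two effective divisors of degree at most $c\cdot g(\cX^{pq})$.
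\end{thm}

We compare these results with earlier work. Abramovich \cite{Ab96} gave a lower bound, linear in the genus, for the degree of a non-constant function on a modular curve. Such a bound counts zeros with multiplicity, and it does not control the number of distinct zeros. Baker \cite{Ba00} and Tamagawa \cite{Ta01} determined the points of $X_0(p)$ that are torsion in $J_0(p)$, which is the case of a single point. Independence of CM points has been studied by Rosen and Silverman \cite{RS07}, Buium and Poonen \cite{BP07}, K\"uhne \cite{Ku17}, and Pila and Tsimerman \cite{PT19}. These authors treat the images of CM points in a fixed elliptic curve, a question on which we say nothing. Their results allow exceptions, or impose conditions on the discriminants or class numbers. Our results concern the whole Jacobian, have no exceptions, and allow the number of points to be almost as large as the genus. Likewise, the theorem of Cornut and Vatsal \cite{CV07} treats a fixed newform and large conductors in a fixed tower, whereas Corollary \ref{cor:L} is uniform in the field and the conductor.

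The proof is a formal immersion argument in the tradition of Mazur \cite{M78} and Kamienny \cite{Ka92}, carried out at arbitrary points instead of cusps. Given a relation $E$, we produce a second relation in which the points cancel modulo a fixed fractional power of a small prime. If $E$ is ramified at that prime, we use the last ramification group of its field of definition. If it is unramified, we use the Eichler--Shimura congruence. An estimate for abelian integrals (Proposition \ref{prop:integral}) then shows that such a relation cannot exist on a curve whose reduction has large gonality.

Several ingredients are borrowed. The gonality bound is a form of Ogg's count of supersingular points \cite{Og74}. The use of abelian integrals to control ramification goes back to Coleman \cite{Co87}. The Eichler--Shimura relation has been combined with gonality before, for instance in \cite{Ba00} and \cite{DKSS}.

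The paper is arranged as follows. In \S\ref{sec:reduction}, we recall the reduction of Shimura curves at good places and bound its gonality. In \S\ref{sec:ES}, we prove that the Eichler--Shimura operator is injective on divisors. In \S\ref{sec:integral}, we give a criterion for an abelian integral to be non-zero. We prove Theorems \ref{thm:pq} and \ref{thm:main} in \S\ref{sec:proof}, and the remaining results in \S\ref{sec:applications}.

\subsection{Notation}\label{sec:notation}
Let $F$ be a totally real field, and let $B$ be a quaternion algebra over $F$ which is split at exactly one real place. For a compact open subgroup $U$ of $\widehat B^\times$, we write $M=M_U$ for the smooth projective canonical model over $F$ of
$$
B^\times\backslash\big((\C-\R)\times\widehat B^\times/U\big).
$$
Cusps have to be added only when $B=M_2(\Q)$. The geometric components of $M$ are defined over $F^{\ab}$ and are conjugate over $F$. A \emph{Shimura curve over $F$} is one of these components $X$. The centre $\widehat F^\times$ acts on $M$ through a finite group of automorphisms, which we call \emph{central}.

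The \emph{Hodge class} of $X$ is
$$
\xi=K_X+\sum_x\Big(1-\frac1{e_x}\Big)\,x\ \in\ \Pic(X)\otimes\Q,
$$
where $e_x$ is the elliptic order of $x$, and $e_x=\infty$ at a cusp. It is compatible with pull-back under change of level. Its degree $\mu$ is the same on all components of $M$. We have $\mu=m/6$ for a modular curve of index $m$.

A finite place $v$ is \emph{good} if $B_v\simeq M_2(F_v)$ and $U=U^v\times\GL_2(\cO_v)$. Let $\alpha,\beta:M_0(v)\to M$ be the two degeneracy maps from the curve of Iwahori level at $v$. They have degree $N_v+1$. The Hecke operator $T_v=\beta_*\alpha^*$ commutes with the Galois action and with the central automorphisms. All these operators preserve linear equivalence and the span of the Hodge classes of the components.

The residue characteristic of $v$ is denoted by $r$, and the absolute value on $\C_r$ is normalized by $|r|=1/r$. For a curve $C$ over an algebraically closed field, $\gon(C)$ is the least degree of a non-constant map $C\to\bP^1$.

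\section{Reduction at a good place}\label{sec:reduction}

From now on, $v$ is a good place. The next proposition collects the known facts that we use.

\begin{prop}\label{prop:reduction}
The curve $M$ has a smooth proper model $\cM$ over $\cO_v$, on which the central automorphisms act. Let $\Frob$ be the $N_v$-power Frobenius of its special fiber. There are central automorphisms $\delta_1$ and $\delta_2$ such that the following hold.
\begin{enumerate}
\item If $x\in M(\overline F_v)$ has reduction $\bar x$, then the divisor $T_v x$ has reduction
$$
\delta_1\Frob(\bar x)+N_v\cdot\delta_2\Frob^{-1}(\bar x).
$$
\item The morphism $\delta_2^{-1}\delta_1\Frob^2$ has at least $(N_v-1)\mu/2$ fixed points on each geometric component of the special fiber.
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that $U^v$ is sufficiently small. Then the following description is known; see \cite{DR73} for modular curves, and \cite{Mo81, Ca86, Bu97, Ja99} for the other cases. The curve $M$ has a smooth proper model $\cM$, compatible with the action of the prime-to-$v$ Hecke correspondences and of the centre. The curve $M_0(v)$ has a model to which $\alpha$ and $\beta$ extend as finite flat maps. The special fiber of this model is the union of two copies of the special fiber of $\cM$, crossing transversally at the supersingular points. The map $(\alpha,\beta)$ is $(\mathrm{id},\delta_1\Frob)$ on the first copy and $(\Frob,\delta_2)$ on the second. The central automorphisms $\delta_i$ depend on sign conventions, which will not matter.

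Assertion (1) follows at once. If $y$ is a crossing point, viewed on the second copy, then it is glued to the point $\Frob(y)$ of the first copy. Hence $\delta_1\Frob^2(y)=\delta_2(y)$. Let $s$ be the number of crossing points above a given component of $M$. Comparing the degrees of the logarithmic dualizing sheaf on the two fibers gives $(N_v+1)\mu=2\mu+2s$. This proves (2).

In general, choose a sufficiently small normal open subgroup $U'\subseteq U$ with the same component at $v$, and let $\cM$ be the quotient of the model of $M_{U'}$ by $U/U'$. It is smooth, being the quotient of a smooth relative curve over $\cO_v$ by a finite group \cite[Notes on Chapters 8 and 10]{KM85}. The quotient map commutes with $T_v$, $\Frob$ and the $\delta_i$, so (1) descends. On each component its degree is the ratio of the two values of $\mu$, so (2) descends as well.
\end{proof}

\begin{prop}\label{prop:gonality}
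Every geometric component $\overline X$ of the special fiber of $\cM$ satisfies
$$
\gon(\overline X)\ \geq\ \frac{(N_v-1)\,\mu}{2(N_v^2+1)}\ \geq\ \frac{\mu}{5N_v}.
$$
The same bound holds for the geometric components of $M$.
\end{prop}

\begin{proof}
Let $\Phi=\delta_2^{-1}\delta_1\Frob^2$. It has a fixed point on $\overline X$, so it restricts to an endomorphism of $\overline X$ of degree $N_v^2$. Let $f:\overline X\to\bP^1$ have degree $d\geq1$. The maps $f$ and $f\circ\Phi$ are different, because their degrees are. Pulling back the diagonal of $\bP^1\times\bP^1$, we see that they agree at no more than $d+N_v^2d$ points. They agree at every fixed point of $\Phi$, which gives the first inequality. The second holds because $N_v\geq2$. The last assertion follows from the semicontinuity of $h^0$.
\end{proof}

\section{The Eichler--Shimura operator}\label{sec:ES}

\begin{defn}
Let $\sigma\in\Gal(\overline F_v/F_v)$ be a lift of the arithmetic Frobenius. We define an operator on the divisors of $M_{\overline F_v}$ by
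$$
\Theta_v:=T_v-\delta_1\sigma-N_v\,\delta_2\sigma^{-1}.
$$
\end{defn}

By Proposition \ref{prop:reduction}(1), the reduction of $\Theta_vE$ is the zero divisor for every $E$. In characteristic zero, however, there is no such cancellation.

\begin{prop}\label{prop:injective}
Let $E$ be a non-zero divisor on $M_{\overline F_v}$, with coefficients in a field of characteristic zero and with no cusp in its support. Then $\Theta_vE\neq0$.
\end{prop}

\begin{proof}
Suppose that $\Theta_vE=0$. The orbit of $E$ under the commutative group generated by $\sigma$, $\delta_1$ and $\delta_2$ is finite, and its span is stable under $T_v$. It therefore suffices to prove that the divisors $T_v^jE$, for $j\geq0$, are linearly independent.

We identify $\overline F_v$ with $\C$ over $F$. Let $[z,b]$ be a point in the support of $E$. By varying the $v$-component of $b$, we attach a point $x_\Lambda$ of $M$ to every $\cO_v$-lattice $\Lambda\subset F_v^2$. The divisor $T_vx_\Lambda$ is the sum of the points $x_{\Lambda'}$, where $\Lambda'$ runs over the sublattices of $\Lambda$ of index $N_v$. The set of all the points $x_\Lambda$ is stable under $T_v$, and so is its complement. Hence we may assume that $E$ is supported on this set.

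We have $x_\Lambda=x_{\Lambda'}$ if and only if $\Lambda'\in H\Lambda$, where
$$
H=\{\gamma\in B^\times:\ \gamma z=z,\ \ \gamma b^v\in b^vU^v\}.
$$
The stabilizer of $z$ in $B^\times$ is the multiplicative group of $F$ or of a quadratic extension of $F$. Thus $H$ lies in a maximal torus of $\GL_2(F_v)$. It therefore preserves a subtree $\cA$ of the Bruhat--Tits tree which is a vertex, an edge or a line. We define the \emph{depth} of $x_\Lambda$ to be the distance from the class of $\Lambda$ to $\cA$.

Let $x_\Lambda$ be a point of largest depth $t$ in the support of $E$. Every vertex of the tree has at least three neighbors, so $T_vx_\Lambda$ contains a point $x_{\Lambda'}$ of depth $t+1$. Among the lattices containing $\Lambda'$ with index $N_v$, only $\Lambda$ lies within distance $t$ of $\cA$. Hence the coefficient of $x_{\Lambda'}$ in $T_vE$ is a positive integer multiple of the coefficient of $x_\Lambda$ in $E$. So $T_v$ raises the largest depth by exactly one, and the divisors $T_v^jE$ are linearly independent.
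\end{proof}

\section{A criterion for an abelian integral to be non-zero}\label{sec:integral}

In this section, $R$ is the ring of integers of a finite extension of the completed maximal unramified extension of $\Q_r$. Let $\cX$ be a smooth proper curve over $R$ with connected special fiber $\overline X$.

A local coordinate $z$ identifies each residue disc of $\cX$ with the open unit disc. There, a differential $\omega\in H^0(\cX,\Omega^1)$ has an expansion in $R[[z]]\,dz$, whose termwise primitive converges. Let $E$ be a divisor with coefficients in $\Q_r$ which has degree zero on every residue disc. Evaluating these primitives on $E$ defines a number $\int_E\omega$.

\begin{prop}\label{prop:integral}
Let $h\geq1$ be an integer, and let $\varpi\in R$ satisfy $|\varpi|\leq r^{-1/h}$. Let $D_i$ and $D_i'$ be finitely many effective relative divisors on $\cX$ such that $D_i$ and $D'_i$ coincide modulo $\varpi$. Put $d=\sum\deg D_i$, and assume that
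$$
\gon(\overline X)\ >\ 4dh\log_2(9dh).
$$
If $E=\sum m_i(D_i-D_i')$ is non-zero, where $m_i\in\Q_r$, then $\int_E\omega\neq0$ for some $\omega\in H^0(\cX,\Omega^1)$.
\end{prop}

The condition does not involve the $m_i$, the distances between the points, or the ramification of $R$. This uniformity is what we need in \S\ref{sec:proof}.

\subsection{Discs attached to a polynomial}
Let $|y|<1$ and $0<\rho<1$. For $f=\sum b_j(z-y)^j$ we put $|f|_{y,\rho}=\max|b_j|\rho^j$. A monic polynomial $P$ is called \emph{distinguished} if all its roots lie in the open unit disc. In this case
\begin{equation}\label{eq:norm}
|P|_{y,\rho}=\prod_{P(x)=0}\max(\rho,|x-y|),
\end{equation}
where roots are counted with multiplicity. The right derivative of $\log|P|_{y,\rho}$ with respect to $\log\rho$ is the number of roots of $P$ in the closed disc of radius $\rho$ about $y$.

Fix $\theta\in r^{\Q}$ with $\theta<1$. If $y$ is a root of $P$, then \eqref{eq:norm} increases strictly from $0$ to $1$. So there is a unique $\rho<1$ with $|P|_{y,\rho}=\theta$. We call the closed disc of radius $\rho$ about $y$ a \emph{$\theta$-disc of $P$}. Two $\theta$-discs of $P$ are either equal or disjoint.

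\begin{lem}\label{lem:rouche}
Let $P$, $P'$ and $Q$ be distinguished polynomials such that $P$ divides $Q$. Assume that all coefficients of $P-P'$ have absolute value at most $\theta$. Then $P$ and $P'$ have the same number of roots in each $\theta$-disc of $Q$.
\end{lem}

\begin{proof}
Note that $P$ and $P'$ have the same degree. Consider a $\theta$-disc of $P$, with center $y$ and radius $\rho$. For $\rho<\rho'<1$ we have $|P|_{y,\rho'}>\theta\geq|P-P'|_{y,\rho'}$, and hence $|P|_{y,\rho'}=|P'|_{y,\rho'}$. Therefore $P$ and $P'$ have equally many roots in this disc. It follows that the $\theta$-discs of $P$ contain all the roots of $P'$. Finally, each $\theta$-disc of $P$ lies in a $\theta$-disc of $Q$, because $|Q|_{y,\rho}\leq|P|_{y,\rho}$.
\end{proof}

\begin{lem}\label{lem:tail}
Let $Q\in R[z]$ be distinguished of degree $t\geq1$. Let $E=\sum m_x\,x$ be a divisor supported on the roots of $Q$, of degree zero on each $\theta$-disc of $Q$. Put $s_j=\sum m_xx^j$ and $S=\max_{0\leq j<t}|s_j|$. Then for every $u\in R[[z]]$ and every integer $\nu\geq1$,
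$$
\Big|\int_EQ^\nu u\,dz\Big|\ \leq\ S\cdot\theta^{\,\nu/2-1}\cdot\max_{j\geq1}\ j\,\theta^{\,j/(2t)}.
$$
\end{lem}

\begin{proof}
Write
$$
\sum_x\frac{m_x}{z-x}=\frac{A}{Q}=\sum_{j\geq0}s_jz^{-j-1},
$$
where $A$ is a polynomial of degree less than $t$. The coefficients of $A$ are $R$-linear combinations of $s_0,\dots,s_{t-1}$, so they have absolute value at most $S$.

Let $\Delta$ be a $\theta$-disc of $Q$, with center $y$ and radius $\rho$. Let $I$ be the primitive of $Q^\nu u$ that vanishes at $y$. Since $E$ has degree zero on $\Delta$, the contribution of $\Delta$ to the integral is
\begin{equation}\label{eq:contribution}
\sum_{x\in\Delta}m_xI(x)=\sum_{x\in\Delta}\Res_x\,\frac{IA}{Q}\,dz.
\end{equation}
We estimate this in two steps.

\begin{itemize}
\item Step 1: We show that \eqref{eq:contribution} has absolute value at most $S\,\theta^{-1}|I|_{y,\rho}$.

Write $Q=Q_1Q_2$, where $Q_1$ is the monic factor whose roots are the $t_1$ roots of $Q$ in $\Delta$. Then $Q_2$ is invertible on $\Delta$, and $|1/Q_2|_{y,\rho}=\rho^{t_1}/\theta$. By Weierstrass division on $\Delta$, the remainder of $IA/Q_2$ modulo $Q_1$ has norm at most $|I|_{y,\rho}\,S\rho^{t_1}/\theta$. The sum of residues in \eqref{eq:contribution} is the coefficient of $(z-y)^{t_1-1}$ in this remainder. So its absolute value is at most $|I|_{y,\rho}\,S\rho/\theta$.

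\item Step 2: We show that $|I|_{y,\rho}\leq\theta^{\nu/2}\max_{j\geq 1} j\,\theta^{\,j/(2t)}$.

Choose $\rho'\in(\rho,1)$ with $|Q|_{y,\rho'}=\theta^{1/2}$. By \eqref{eq:norm} we have $\theta^{-1/2}\leq(\rho'/\rho)^t$, that is, $\rho/\rho'\leq\theta^{1/(2t)}$. Write $Q^\nu u=\sum b_j(z-y)^j$. Then $|b_j|\rho'^{\,j}\leq\theta^{\nu/2}$ for all $j$. Since $|1/j|\leq j$, we get
$$
|I|_{y,\rho}=\max_{j\geq1}\Big|\frac{b_{j-1}}{j}\Big|\rho^j\ \leq\ \theta^{\nu/2}\max_{j\geq1}\ j\,(\rho/\rho')^j,
$$
as claimed.
\end{itemize}
Summing over the $\theta$-discs of $Q$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:integral}}
Put $\theta=r^{-1/h}$ and $\nu=\lceil 2+2h\log_2(3dh)\rceil$. Then $\nu\leq 2h\log_2(9dh)$, because $2\log_23>3$. Let
$$
Z=\nu\sum_i(D_i+D_i').
$$
Its degree $2d\nu$ is less than $\gon(\overline X)$, so $h^0(\overline X,\cO(\overline Z))=1$. By Riemann--Roch, the restriction map $H^0(\overline X,\Omega^1)\to H^0(\overline Z,\Omega^1|_{\overline Z})$ is surjective. By Nakayama's lemma, the map
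\begin{equation}\label{eq:onto}
H^0(\cX,\Omega^1)\longrightarrow H^0(Z,\Omega^1|_Z)
\end{equation}
is surjective as well.

Consider a residue disc that meets $Z$. On it, $D_i$ and $D_i'$ are cut out by distinguished polynomials $P_i$ and $P_i'$, namely the characteristic polynomials of $z$ on the corresponding finite flat $R$-algebras. Thus $P_i\equiv P_i'\pmod\varpi$. Put $Q=\prod P_iP_i'$, so that $Z$ is cut out by $Q^\nu$ and $\deg Q\leq2d$. By Lemma \ref{lem:rouche}, $E$ has degree zero on each $\theta$-disc of $Q$. Hence Lemma \ref{lem:tail} applies to the part of $E$ in this residue disc.

Let $S$ be the largest of the numbers $|s_j|$ of Lemma \ref{lem:tail}, taken over all these residue discs and all $j<\deg Q$. We have $S>0$ because $E\neq0$. Choose a residue disc and an index $j$ at which $S$ is attained. By \eqref{eq:onto}, there is a differential $\omega$ which is congruent modulo $Q^\nu$ to $d(z^j)$ on the chosen residue disc, and to $0$ on the others. Since $\theta\leq2^{-1/h}$, Lemma \ref{lem:tail} gives
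$$
\Big|\int_E\omega-s_j\Big|\ \leq\ S\cdot2^{-(\nu/2-1)/h}\cdot\max_{i\geq1}\ i\,2^{-i/(4dh)}\ <\ S\cdot\frac1{3dh}\cdot3dh\ =\ |s_j|.
$$
Therefore $\int_E\omega\neq0$. \qed

\section{Non-existence of short relations}\label{sec:proof}

We now prove Theorem \ref{thm:main}. We begin with the only property of abelian extensions that is needed.

\begin{lem}\label{lem:inertia}
Let $K$ be a finite extension of $\Q_r$, with ramification index $e$ and with residue field of $n$ elements. Let $L/K$ be a finite abelian extension which is ramified. Then its inertia group contains an element $\tau\neq1$ such that
$$
|\tau y-y|\leq r^{-1/(en)}\qquad\text{for all }y\in\cO_L.
$$
\end{lem}

\begin{proof}
Let $G=\Gal(L/K)$. By local class field theory \cite[Chapter XV]{Se79}, the upper ramification filtration of $G$ has integral jumps, and each $G^i/G^{i+1}$ is a quotient of the corresponding graded piece of the unit filtration of $K$. Let $i\geq0$ be the last jump. Then $1<\#G^i\leq n$. In the lower numbering $G^i=G_{\psi(i)}$, where
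$$
\psi(i)+1=\sum_{j=0}^{i}\,[G^0:G^j]\ \geq\ [G^0:G^i]\ \geq\ \frac{\#G^0}{n}.
$$
For $\tau\in G^i$ and $y\in\cO_L$, the element $\tau y-y$ is divisible by the $(\psi(i)+1)$-st power of a uniformizer of $L$. Such a uniformizer has absolute value $r^{-1/(e\cdot\#G^0)}$, so any $\tau\neq1$ in $G^i$ will do.
\end{proof}

Let $X$ be a component of $M_{\overline F_v}$ and let $J$ be its Jacobian. Write $\log_J:J(\overline F_v)\otimes\Q\to\mathrm{Lie}(J)$ for the abelian logarithm. For a point $x$ of $X$ we put
$$
\lambda(x)=\log_J(x-\xi/\mu),
$$
and we extend $\lambda$ linearly to divisors with coefficients in $\Q_r$.

\begin{defn}
A divisor on $M_{\overline F_v}$ with coefficients in $\Q_r$ is \emph{null} if its part on each component is killed by $\lambda$.
\end{defn}

By the functoriality of the logarithm, the null divisors form a $\Q_r$-vector space which is stable under $\Gal(\overline F_v/F_v)$, under $T_v$ and under the central automorphisms. Hence it is stable under $\Theta_v$. If a divisor $E$ on $X$ has degree zero on every residue disc, then $\int_E\omega=\langle\lambda(E),\omega\rangle$ for every regular differential $\omega$ \cite{Co85}. So all these integrals vanish when $E$ is null.

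\begin{thm}\label{thm:local}
Let $K/F_v$ be a finite Galois extension, with absolute ramification index $e$ and with residue field of $n$ elements. Let $E$ be a non-zero divisor on $X$ with coefficients in $\Q_r$. Assume that $E$ is rational over $K^{\ab}$, and that its support consists of $k$ points, none of them a cusp. If \eqref{eq:main} holds, then $\lambda(E)\neq0$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:gonality} and \eqref{eq:main}, each component of the special fiber of $\cM$ has gonality at least $6\,enk\log_2(14\,enk)$. So the numerical condition of Proposition \ref{prop:integral} holds whenever
\begin{equation}\label{eq:dh}
dh\leq\tfrac32\,enk.
\end{equation}

Suppose that $E$ is null. View $E$ as a divisor on $M$, and let $L$ be its field of definition over $K$. This is a finite abelian extension of $K$. Write $E=\sum m_iD_i$, where the $D_i$ are the closed points of $M_L$ in its support. Thus $\sum\deg D_i=k$. We identify an effective divisor on $M_L$ with its closure in $\cM_{\cO_L}$.

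\begin{itemize}
\item Step 1: We show that $L/K$ is unramified.

Otherwise, let $\tau$ be as in Lemma \ref{lem:inertia}, and let $\varpi$ generate the ideal of $\cO_L$ generated by the elements $\tau y-y$. Then $|\varpi|\leq r^{-1/(en)}$. Since $\tau$ acts trivially on $\cO_L/\varpi$, the relative divisors $\tau D_i$ and $D_i$ coincide modulo $\varpi$. In particular, they lie on the same component. The divisor
$$
\tau E-E=\sum m_i(\tau D_i-D_i)
$$
is null, and it is non-zero by the definition of $L$. This contradicts Proposition \ref{prop:integral}, applied with $d=k$ and $h=en$.

\item Step 2: We derive a contradiction from the Eichler--Shimura congruence.

By Step 1, $L$ is Galois over $F_v$, and a uniformizer $\varpi$ of $L$ has absolute value $r^{-1/e}$. The effective divisors
$$
T_vD_i\qquad\text{and}\qquad\delta_1\sigma D_i+N_v\,\delta_2\sigma^{-1}D_i
$$
are both rational over $L$. By Proposition \ref{prop:reduction}(1) they have the same reduction as cycles. Since the special fiber is a smooth curve, they coincide modulo $\varpi$. The combination of their differences with coefficients $m_i$ is $\Theta_vE$. This divisor is null, and it is non-zero by Proposition \ref{prop:injective}.

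Choose a component on which $\Theta_vE$ is non-zero, and apply Proposition \ref{prop:integral} there, with $h=e$ and $d\leq(N_v+1)k$. As $N_v+1\leq\frac32n$, the inequality \eqref{eq:dh} holds, and we obtain a contradiction. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Embed $\overline F$ in $\overline F_v$, and let $w$ be the induced place of $K$. Then $K_w/F_v$ is Galois and $E$ is rational over $K_w^{\ab}$. If the class of $E$ were a rational multiple of $\xi$, we would have $\lambda(E)=0$. This is excluded by Theorem \ref{thm:local}.
\end{proof}

\begin{rem}\label{rem:CM}
Let $E$ be supported on CM points, and let $K$ be the compositum of their CM fields. By Shimura's reciprocity law, $E$ is rational over $K^{\ab}$. The completion $K_w$ is a compositum of quadratic extensions of $F_v$. Hence $n\leq N_v^2$, and the ramification index of $K_w/F_v$ is at most $\frac12[F_v^\times:F_v^{\times2}]$. So $e$ is bounded in terms of $[F:\Q]$, however many CM fields occur. For $F=\Q$ we have $e\leq4$.
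\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:pq}]
One of the primes $2$, $3$ and $5$ is good. Take $K=\Q$ in the first case, and take $K$ as in Remark \ref{rem:CM} in the second. In both cases $N_v\leq5$ and $en\leq100$. Since $\mu\geq2g-2$, the inequality \eqref{eq:main} holds for all $k\leq cg/\log g$ if $c$ is small enough.
\end{proof}

\begin{rem}\label{rem:limit}
The hypothesis that $E$ is rational over $K^{\ab}$ enters only through Lemma \ref{lem:inertia}. That lemma has no analogue for general extensions. For example, in a tame extension of large ramification index, every non-trivial element of inertia moves a uniformizer by a distance close to $1$. This is why our argument does not reach arbitrary complex points with arbitrary coefficients.
\end{rem}

\section{Modular units, Heegner points and torsion points}\label{sec:applications}

In this section, we prove the remaining results of the introduction.

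\begin{proof}[Proof of Corollary \ref{cor:units}]
Let $X$ be the modular curve of $\Gamma$, let $w$ be the weight of $f$, and let $\Delta$ be the discriminant form. The function $f^{12}/\Delta^w$ on $X$ is defined over $\Q^{\ab}$. Let $E$ be the non-cuspidal part of its divisor. It is non-zero by hypothesis, and it is linearly equivalent to a cuspidal divisor. The divisor of $\Delta$ shows that $\xi$ is the class of a cuspidal divisor with rational coefficients. So by the Manin--Drinfeld theorem, the class of $E$ is a rational multiple of $\xi$.

Let $k$ be the number of points in the support of $E$, and let $r$ be the least prime not dividing $N$. Then $r=O(\log 2N)$. Theorem \ref{thm:main}, with $K=\Q$, gives
$$
m/6\ <\ 30\,r^2k\log_2(14\,rk).
$$
If $rk\geq m$, the required bound is clear. Otherwise $\log_2(14rk)\leq\log_2(14m)$, and the bound follows from this inequality.
\end{proof}

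\begin{proof}[Proof of Corollary \ref{cor:L}]
Let $H$ be the ring class field with group $G$. By our hypotheses on $p$ and $q$, there is a CM point $x\in\cX^{pq}(H)$ for the corresponding order, and $G$ acts freely on its orbit. Let $y\in J^{pq}(H)\otimes\C$ be the class of $x-\xi/\mu$.

The constant $c$ was chosen so that \eqref{eq:main} holds for $k\leq\#G_0$. Hence by Theorem \ref{thm:main}, the points $\gamma y$ with $\gamma\in G_0$ are linearly independent over $\Q$, and so also over $\C$. Thus $y$ has a non-zero component in the $\chi_0$-eigenspace for every character $\chi_0$ of $G_0$. We decompose this component under $G$ and under the Hecke algebra. By the Jacquet--Langlands correspondence, we find an extension $\chi$ of $\chi_0$ and a newform $f$ of level $pq$ for which the component $y_{f,\chi}$ is non-zero.

The N\'eron--Tate height of $y_{f,\chi}$ is therefore positive. By the Gross--Zagier formula of Yuan, Zhang and Zhang \cite[Theorem 1.2]{YZZ}, this height is the product of $L'(f/K,\chi,1)$ and a finite constant. Hence $L'(f/K,\chi,1)\neq0$.
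\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Suppose that a non-zero multiple of $E$ is linearly equivalent to a multiple of $\xi$. For fixed coefficients, the tuples of distinct non-cuspidal points satisfying this linear equivalence form a variety over $\overline F$. So we may assume that $E$ is defined over $\overline F$.

Choose places of $\overline F$ above $v$ and $v'$. Then $\Theta_v$ and $\Theta_{v'}$ act on the divisors and on the Picard group of $M_{\overline F}$. Let $r$ and $r'$ be the two residue characteristics.

The divisor $\Theta_vE$ has zero reduction at $v$, so it has degree zero on every component. Its class lies in the span of the Hodge classes, and is therefore torsion. Reduction is injective on torsion of order prime to $r$, so the order of this class is a power of $r$. It follows that the class of
$$
E'=\Theta_{v'}\Theta_vE
$$
has $r$-power order. By the same argument at $v'$, it also has $r'$-power order. Hence $E'$ is principal.

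By Proposition \ref{prop:injective}, applied twice, $E'$ is non-zero. Its positive part has degree at most $2(N_v+1)(N_{v'}+1)\sum|m_x|$, which is less than $\mu/(5N_v)$ by hypothesis. This contradicts Proposition \ref{prop:gonality}.

For the last assertion, note that two of the primes $2$, $3$, $5$ and $7$ are good for $\cX^{pq}$, and that $\mu$ is bounded below by an absolute positive multiple of the genus.
\end{proof}

\end{document}
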